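\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Gray}{\textbf{Gray}}
\newcommand{\as}{\mathsf{a}}

\begin{document}

\title{Biadjoint biequivalences as adjoint equivalences}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Gurski's theorem that any biequivalence in a tricategory extends to a biadjoint biequivalence. The two axioms to be satisfied are the triangle identities in a bicategory with two objects, so the theorem reduces to its classical counterpart for equivalences.
\end{abstract}

\section*{Introduction}

To say that a 1-cell of a bicategory is an equivalence is to assert that a pseudo-inverse and two invertible 2-cells exist. To transport structure along it, one wants these 2-cells chosen so that the triangle identities hold. Such a choice is always possible, and the proof takes a few lines.

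The same distinction between property and structure appears in a tricategory. A 1-cell $f$ is a biequivalence if there are a 1-cell $g$ and equivalences $\alpha:fg\Rightarrow I$ and $\beta:I\Rightarrow gf$. In a biadjoint biequivalence, the triangle identities for $\alpha$ and $\beta$ hold up to specified invertible 3-cells $\Phi$ and $\Psi$, which satisfy two \emph{swallowtail} equations. Gurski \cite{gur} proved that the property can always be improved to the structure. He first settles the tricategory of bicategories by calculation, then lifts the result to functor tricategories, and finally applies a Yoneda embedding.

A shorter known route goes through adjunctions. One first adjusts $\beta$ so that $\Phi$ and $\Psi$ exist, then replaces one of these 3-cells, and then verifies the swallowtail equations. The correction of adjunctions in this way goes back to Verity \cite{ver}. It is carried out diagrammatically by Pstr\k{a}gowski \cite{pst} for monoidal bicategories and by Ara\'ujo \cite{ara} for strict 3-categories; see \cite{bv,rv} for versions in higher dimensions. The work on this route lies in rewriting diagrams which mix copies of $\Phi$ and $\Psi$ with interchange cells.

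Our purpose is to show that this rewriting is unnecessary. To 1-cells $f:x\to y$ and $g:y\to x$ of a \Gray-category we attach a bicategory $M(f,g)$ with two objects, in which $\alpha$ and $\beta$ are \emph{1-cells} pointing in opposite directions. Their two composites are the zigzags on $f$ and on $g$, the cells $\Phi^{-1}$ and $\Psi$ are a unit and a counit, and the swallowtail equations are the triangle identities. One application of the classical result then supplies both 3-cells and both equations. The only new calculation is the pentagon axiom for $M(f,g)$. It involves neither $\Phi$ nor $\Psi$, and amounts to transposing letters in four-letter words.

The closest precedent for $M(f,g)$ lies one dimension lower. Iovanov and Vercruysse \cite[Theorem 3.3]{iv} attach a Morita context to a pair of opposite 1-cells in a bicategory in order to study adjoint pairs, and $M(f,g)$ categorifies their construction. The shape of its 1-cells is also familiar from the Int construction of Joyal, Street and Verity \cite{jsv}. We know of no earlier use of such a bicategory to obtain the swallowtail equations.

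Section 1 proves the classical result, and Section 2 recalls the three-dimensional definitions. Section 3 constructs $M(f,g)$ and identifies its adjoint equivalences. Section 4 proves the theorem for an arbitrary tricategory, and Section 5 recovers the correction of adjunctions as a by-product. We import two results, coherence for bicategories and the strictification of tricategories (Theorem \ref{strict}). From \cite{gur} we take only definitions.

\section{Adjoint equivalences in bicategories}

In this section $M$ is a bicategory with associator $\as$. We write $u\cdot v$ for the composite of 1-cells in diagrammatic order, so that $u$ comes first, and $\circ$ for vertical composition of 2-cells in the usual order. Unit constraints are omitted.

\begin{definition}
Two 1-cells $u:i\to j$ and $v:j\to i$ are \emph{pseudo-inverse} if $u\cdot v\cong 1_i$ and $v\cdot u\cong 1_j$; each is then called an \emph{equivalence}. An \emph{adjoint equivalence} $(u,v,\eta,\varepsilon)$ consists of such 1-cells and invertible 2-cells $\eta:1_i\Rightarrow u\cdot v$ and $\varepsilon:v\cdot u\Rightarrow 1_j$ satisfying
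\begin{align}
(u\cdot\varepsilon)\circ\as_{u,v,u}\circ(\eta\cdot u)&=1_u,\label{t1}\\
(\varepsilon\cdot v)\circ\as_{v,u,v}^{-1}\circ(v\cdot\eta)&=1_v.\label{t2}
\end{align}
\end{definition}

The following lemma and its proof are standard.

\begin{lemma}\label{classical}
Let $u$ and $v$ be pseudo-inverse, and let $\eta:1_i\Rightarrow u\cdot v$ be invertible. Exactly one 2-cell $\varepsilon$ satisfies \eqref{t1}, and $(u,v,\eta,\varepsilon)$ is an adjoint equivalence.
\end{lemma}

\begin{proof}
Since all formal diagrams of constraint cells in a bicategory commute \cite{mp}, we may omit $\as$. The functors $u\cdot-$ between hom-categories are equivalences, with pseudo-inverses $v\cdot-$, and so are fully faithful. Hence there is a unique $\varepsilon$ with $u\cdot\varepsilon=(\eta\cdot u)^{-1}$, and it is invertible. The interchange law gives $(\eta\cdot u\cdot v)\circ\eta=(u\cdot v\cdot\eta)\circ\eta$, so $\eta\cdot u\cdot v=u\cdot v\cdot\eta$. Therefore
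\[
u\cdot\big((\varepsilon\cdot v)\circ(v\cdot\eta)\big)
=(\eta\cdot u\cdot v)^{-1}\circ(u\cdot v\cdot\eta)=1,
\]
and \eqref{t2} follows because $u\cdot-$ is faithful.
\end{proof}

\section{Definitions}

Tricategories are understood as in \cite{gur,book}. Composition along objects is written $\otimes$ or by juxtaposition, composition along 1-cells is written $*$, and composition along 2-cells is written $\circ$. All three are read from right to left. The associativity and unit 2-cells are $a,l,r$, with specified adjoints $a^\bullet,l^\bullet,r^\bullet$.

\begin{definition}\label{biadj}
A \emph{biadjunction} $(f,g,\alpha,\beta,\Phi,\Psi)$ in a tricategory has 1-cells $f:x\to y$ and $g:y\to x$, 2-cells $\alpha:f\otimes g\Rightarrow I_y$ and $\beta:I_x\Rightarrow g\otimes f$, and invertible 3-cells $\Phi:z\Rrightarrow 1_f$ and $\Psi:z'\Rrightarrow 1_g$, where
\[
z=l*(\alpha\otimes1)*a^\bullet*(1\otimes\beta)*r^\bullet,\qquad
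z'=r*(1\otimes\alpha)*a*(\beta\otimes1)*l^\bullet .
\]
The following composites, written without unit constraints, must be identities:
\begin{gather*}
\alpha\xrightarrow{1*(\Phi^{-1}\otimes1)}\alpha*(z\otimes1)
\xrightarrow{\ \kappa\ }\alpha*(1\otimes z')
\xrightarrow{1*(1\otimes\Psi)}\alpha,\\
\beta\xrightarrow{(\Psi^{-1}\otimes1)*1}(z'\otimes1)*\beta
\xrightarrow{\ \kappa'\ }(1\otimes z)*\beta
\xrightarrow{(1\otimes\Phi)*1}\beta .
\end{gather*}
Here $\kappa$ and $\kappa'$ are the pastings of constraint cells that fill the interiors of Figures 1 and 2 of \cite{gur}. Each has one square interchanging two copies of $\alpha$, respectively $\beta$. The other regions are, up to mates, the modifications $\pi,\mu,\lambda,\rho$ of the tricategory, naturality cells for $a,l,r$, and the coherence cell $l_I\cong r_I$.

A \emph{biadjoint biequivalence} $f\dashv_{bieq}g$ is a biadjunction in which $\alpha$ and $\beta$ have each been extended to an adjoint equivalence in their hom-bicategories.
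\end{definition}

In a \Gray-category the homs are 2-categories, composition of 1-cells is strictly associative and unital, and whiskering by 1-cells is a strictly associative and unital two-sided action by 2-functors. For horizontally composable 2-cells $A:p\Rightarrow p'$ and $B:q\Rightarrow q'$ there is an invertible \emph{interchanger}
\[
\Sigma_{A,B}:Aq'*pB\Rrightarrow p'B*Aq,
\]
subject to the following axioms.
\begin{itemize}
\item[(G1)] $\Sigma_{A,B}$ is natural in $A$ and $B$, and is an identity if $A$ or $B$ is.
\item[(G2)] $\Sigma_{A'*A,B}=(\Sigma_{A',B}*1)\circ(1*\Sigma_{A,B})$ and $\Sigma_{A,B'*B}=(1*\Sigma_{A,B})\circ(\Sigma_{A,B'}*1)$.
\item[(G3)] $\Sigma_{hA,B}=h\Sigma_{A,B}$, $\Sigma_{Ah,B}=\Sigma_{A,hB}$ and $\Sigma_{A,Bh}=\Sigma_{A,B}h$ for 1-cells $h$.
\end{itemize}
When a \Gray-category is regarded as a tricategory, all constraint cells other than interchangers are identities. Thus $z=\alpha f*f\beta$ and $z'=g\alpha*\beta g$, only the interchange squares survive in $\kappa$ and $\kappa'$, and the axioms of Definition \ref{biadj} read
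\begin{align}
(\alpha*f\Psi)\circ(\Sigma_{\alpha,\alpha}^{-1}*f\beta g)\circ(\alpha*\Phi^{-1}g)&=1_\alpha,\label{s1}\\
(g\Phi*\beta)\circ(g\alpha f*\Sigma_{\beta,\beta})\circ(\Psi^{-1}f*\beta)&=1_\beta.\label{s2}
\end{align}

\section{The bicategory of a pair of 1-cells}

Fix a \Gray-category $K$ and arbitrary 1-cells $f:x\to y$ and $g:y\to x$. We first give the data of $M=M(f,g)$.

There are two objects, $+$ and $-$. The 1-cells of $M$ are the 2-cells of $K$ of the following types, and the 2-cells of $M$ are the 3-cells between them.
\[
\begin{array}{ll}
M(+,+):\ f\Rightarrow f,\qquad & M(+,-):\ fg\Rightarrow I_y,\\[2pt]
M(-,+):\ I_x\Rightarrow gf,\qquad & M(-,-):\ g\Rightarrow g.
\end{array}
\]
Put $p_+=f$ and $q_-=g$, and let $p_-$ and $q_+$ be empty words. A 1-cell $i\to j$ is then a 2-cell $p_iq_j\Rightarrow q_ip_j$. The composite of $A:i\to j$ and $B:j\to k$ is
\[
A\cdot B=
\begin{cases}
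p_iq_k\xrightarrow{\ Aq_k\ }q_ifq_k\xrightarrow{\ q_iB\ }q_ip_k&\text{if }j=+,\\[2pt]
p_iq_k\xrightarrow{\ p_iB\ }p_igp_k\xrightarrow{\ Ap_k\ }q_ip_k&\text{if }j=-.
\end{cases}
\]
The same formulas on 3-cells make composition a functor, for which $1_f$ and $1_g$ are strict units.

Given also $C:k\to m$, the two triple composites are equal if $j=k$, and we let $\as_{A,B,C}$ be the identity. Otherwise they differ by one interchanger, which we take as the associator.
\[
\begin{array}{c|c|c|c}
j\,k&(A\cdot B)\cdot C&A\cdot(B\cdot C)&\as_{A,B,C}\\ \hline
{+}{-}&q_iBp_m*Agp_m*p_iC&q_iBp_m*q_ifC*Aq_m&1*\Sigma_{A,C}\\[2pt]
{-}{+}&q_iC*Afq_m*p_iBq_m&Ap_m*p_igC*p_iBq_m&\Sigma_{A,C}^{-1}*1
\end{array}
\]

\begin{proposition}\label{bicat}
These data, with identity unit constraints, form a bicategory.
\end{proposition}

\begin{proof}
The associator is invertible. It is natural by (G1) and the interchange law in the homs of $K$. If $B$ is an identity 1-cell of $M$ then $j=k$, so $\as_{A,B,C}=1$; this is the unit axiom. It remains to check the pentagon for a composable string $A,B,C,D$.

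Attach to each of the five objects along the string a factor, $f$ for $+$ and $g$ for $-$. Each letter acts only on the two factors beside it. A factor $f$ between two letters is produced by the left one and consumed by the right one, and a factor $g$ is produced by the right one and consumed by the left one. Any ordering of the letters in which these factors are produced before they are consumed determines a 2-cell of $K$: apply the letters in that order, each whiskered by the other factors present at the time. We denote this 2-cell by the word listing the letters in order of application. As whiskering is strictly functorial, the word of $X\cdot Y$ is that of $X$ followed by that of $Y$ when they meet at $+$, and that of $Y$ followed by that of $X$ when they meet at $-$.

Suppose that two letters are adjacent in a word but not in the string. They act on disjoint factors, so a whiskered interchanger or its inverse transposes them. By (G3) this 3-cell does not depend on how the other factors are distributed between the arguments of $\Sigma$ and the whiskers. We call it a \emph{swap}. Swaps obey three rules.
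\begin{itemize}
\item[(i)] Moving a letter past a composite of two letters by one interchanger equals the composite of the two swaps. This is (G2).
\item[(ii)] Swapping the same two letters twice in succession gives the identity. Indeed, the letter earlier in the string is the first argument of $\Sigma$ both times, so the swaps are mutually inverse.
\item[(iii)] Swaps at disjoint positions of a word commute, by the interchange law in a hom-2-category of $K$.
\end{itemize}

The vertices of the pentagon are
\begin{gather*}
V_1=((A\cdot B)\cdot C)\cdot D,\quad
V_2=(A\cdot(B\cdot C))\cdot D,\quad
V_3=A\cdot((B\cdot C)\cdot D),\\
V_4=A\cdot(B\cdot(C\cdot D)),\quad
W=(A\cdot B)\cdot(C\cdot D).
\end{gather*}
We must compare the long path $V_1\to V_2\to V_3\to V_4$ with the short path $V_1\to W\to V_4$. The words depend only on the three inner objects of the string, and an edge joining equal words is an identity.
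\[
\begin{array}{c|cccc|c}
&V_1&V_2&V_3&V_4&W\\ \hline
{+}{+}{+}&ABCD&ABCD&ABCD&ABCD&ABCD\\
{-}{-}{-}&DCBA&DCBA&DCBA&DCBA&DCBA\\ \hline
{+}{+}{-}&DABC&DABC&ADBC&ABDC&ABDC\\
{-}{-}{+}&CBAD&CBAD&CBDA&CDBA&CDBA\\
{-}{+}{+}&BACD&BCAD&BCDA&BCDA&BACD\\
{+}{-}{-}&DCAB&DACB&ADCB&ADCB&DCAB\\ \hline
{+}{-}{+}&CABD&ACBD&ACBD&ACDB&CDAB\\
{-}{+}{-}&DBAC&DBCA&DBCA&BDCA&BADC
\end{array}
\]
In the first block every edge is an identity. In the second, one letter moves past two others, in two steps on the long path and in one step on the short path, so the paths agree by (i). In the third, (i) expands the short paths to
\begin{gather*}
CABD\to CADB\to CDAB\to CADB\to ACDB,\\
DBAC\to BDAC\to BADC\to BDAC\to BDCA.
\end{gather*}
In each line the middle two swaps cancel by (ii). What remains is the two swaps of the long path in the opposite order, so the paths agree by (iii).
\end{proof}

\begin{proposition}\label{dictionary}
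The data $(f,g,\alpha,\beta,\Phi,\Psi)$ form a biadjunction in $K$ if and only if $(\alpha,\beta,\Phi^{-1},\Psi)$ is an adjoint equivalence from $+$ to $-$ in $M(f,g)$.
\end{proposition}

\begin{proof}
The 2-cells $\alpha$ and $\beta$ are exactly 1-cells $+\to-$ and $-\to+$, and
\[
\alpha\cdot\beta=\alpha f*f\beta=z,\qquad
\beta\cdot\alpha=g\alpha*\beta g=z'.
\]
So the two kinds of data agree. By the definition of $M$,
\[
\begin{array}{lll}
\alpha\cdot\Psi=\alpha*f\Psi,\quad&
\as_{\alpha,\beta,\alpha}=\Sigma_{\alpha,\alpha}^{-1}*f\beta g,\quad&
\Phi^{-1}\cdot\alpha=\alpha*\Phi^{-1}g,\\[2pt]
\Psi\cdot\beta=\Psi f*\beta,&
\as_{\beta,\alpha,\beta}=g\alpha f*\Sigma_{\beta,\beta},&
\beta\cdot\Phi^{-1}=g\Phi^{-1}*\beta.
\end{array}
\]
Hence \eqref{t1} is \eqref{s1}, and \eqref{t2} is \eqref{s2} with both sides inverted.
\end{proof}

\section{Biequivalences in \Gray-categories and tricategories}

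We next show that a biequivalence gives an equivalence in $M(f,g)$.

\begin{lemma}\label{inverse}
Let $\alpha:fg\Rightarrow I_y$ and $\beta_0:I_x\Rightarrow gf$ be equivalences in the homs of a \Gray-category $K$. Then $\alpha$ has a pseudo-inverse in $M(f,g)$ which is an equivalence in $K(x,x)$.
\end{lemma}

\begin{proof}
The 2-cells $\alpha\cdot\beta_0:f\Rightarrow f$ and $\beta_0\cdot\alpha:g\Rightarrow g$ are composites of whiskered equivalences, so they have pseudo-inverses $s$ and $t$ in the homs of $K$. On $M(+,+)$ and $M(-,-)$ the operation $\cdot$ is $*$, up to order. Thus $\beta=\beta_0\cdot s$ and $\gamma=t\cdot\beta_0$ satisfy $\alpha\cdot\beta\cong1_f$ and $\gamma\cdot\alpha\cong1_g$. It follows that
\[
\gamma\cong\gamma\cdot(\alpha\cdot\beta)\cong(\gamma\cdot\alpha)\cdot\beta\cong\beta,
\]
so $\beta$ is pseudo-inverse to $\alpha$ in $M(f,g)$. Finally, $\beta=gs*\beta_0$ is a composite of equivalences in $K(x,x)$.
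\end{proof}

With Lemma \ref{classical} and Proposition \ref{dictionary}, this already proves the theorem for \Gray-categories. For the general case we use the coherence theorem of Gordon, Power and Street \cite{gps}, in the form given by Guthmann \cite[Chapter 3]{gut}, who also notes that it reduces the biadjunction axioms to their \Gray\ form. A functor of tricategories is \emph{strict} if it preserves all composites, identities and constraint cells on the nose.

\begin{theorem}[Strictification \cite{gut}]\label{strict}
For every tricategory $T$ there are a tricategory $S$, a \Gray-category $K$ and strict functors
\[
T\xleftarrow{\ P\ }S\xrightarrow{\ Q\ }K
\]
which are biequivalences on all hom-bicategories. Moreover $P$ is surjective on objects, and every 1-cell $Px\to Py$ is the image of a 1-cell $x\to y$.
\end{theorem}

Here $S$ is the tricategory of formal composites of cells of $T$, and $P$ evaluates them; this accounts for the last sentence of the statement. See \cite{gar} for the related description of weak functors by spans of strict ones. We shall use that a biequivalence of bicategories is an equivalence on hom-categories, and therefore reflects both equivalence 1-cells and the relation of equivalence between objects.

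\begin{theorem}[Gurski]\label{main}
In any tricategory $T$, every biequivalence is part of a biadjoint biequivalence. More precisely, if $f_0\otimes g_0\simeq I$ and $g_0\otimes f_0\simeq I$, then there is a biadjoint biequivalence $f_0\dashv_{bieq}g_0$.
\end{theorem}

\begin{proof}
Take $P$ and $Q$ as in Theorem \ref{strict}, and lift $f_0,g_0$ to 1-cells $f:x\to y$ and $g:y\to x$ of $S$. Since $P$ is strict and a biequivalence on homs, there are equivalences $\alpha:f\otimes g\Rightarrow I_y$ and $\beta_0:I_x\Rightarrow g\otimes f$ in $S$.

By Lemma \ref{inverse}, $Q\alpha$ has a pseudo-inverse in $M(Qf,Qg)$ which is an equivalence in $K(Qx,Qx)$. Both properties are invariant under invertible 3-cells. As $Q$ is strict and a biequivalence on homs, we may therefore take this pseudo-inverse to be $Q\beta$ for some $\beta:I_x\Rightarrow g\otimes f$, and $\beta$ is then an equivalence in $S(x,x)$. Lemma \ref{classical}, applied in $M(Qf,Qg)$, and Proposition \ref{dictionary} give a biadjunction
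\[
(Qf,Qg,Q\alpha,Q\beta,\Phi',\Psi')
\]
in $K$.

Form $z$ and $z'$ from $\alpha$ and $\beta$ in $S$. By strictness, $\Phi'$ and $\Psi'$ are 3-cells $Qz\Rrightarrow Q1_f$ and $Qz'\Rrightarrow Q1_g$. Since $Q$ is bijective on 3-cells with given source and target, they lift to invertible 3-cells $\Phi$ and $\Psi$. Again by strictness, $Q$ sends the two composites of Definition \ref{biadj} in $S$ to the corresponding composites in $K$. Those are identities, so the composites in $S$ are identities too.

Thus $(f,g,\alpha,\beta,\Phi,\Psi)$ is a biadjunction in $S$. Its image under the strict functor $P$ is a biadjunction between $f_0$ and $g_0$ in which $P\alpha$ and $P\beta$ are equivalences. Lemma \ref{classical} extends these to adjoint equivalences in the hom-bicategories of $T$.
\end{proof}

\section{Application: correcting an adjunction}

Section 3 made no invertibility assumption on $f$, $g$, $\alpha$ or $\beta$. It therefore also gives the known result on adjunctions recalled in the Introduction.

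\begin{corollary}
Let $\alpha:fg\Rightarrow I$ and $\beta:I\Rightarrow gf$ be 2-cells in a \Gray-category such that $z\cong1_f$ and $z'\cong1_g$. For each invertible $\Phi:z\Rrightarrow1_f$, exactly one $\Psi$ makes $(f,g,\alpha,\beta,\Phi,\Psi)$ a biadjunction. For invertible $\Phi$ and $\Psi$, each of \eqref{s1} and \eqref{s2} implies the other.
\end{corollary}

\begin{proof}
The hypothesis says that $\alpha$ and $\beta$ are pseudo-inverse in $M(f,g)$. By Proposition \ref{dictionary} and its proof, Lemma \ref{classical} applied to $(\alpha,\beta,\Phi^{-1})$ gives the first claim and shows that \eqref{s1} implies \eqref{s2}. For the converse, apply the lemma to $(\beta,\alpha,\Psi^{-1})$: with counit $\Phi$, identity \eqref{t1} becomes \eqref{s2}, and \eqref{t2} becomes the inverse of \eqref{s1}.
\end{proof}

\end{document}
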